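\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Nilpotent diagonal preconditioners need not exist]
{Nilpotent diagonal preconditioners for collocation methods need not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parallel iterated Runge--Kutta methods and parallel spectral deferred corrections call for a positive diagonal matrix $D$ such that $I-D^{-1}A$ is nilpotent, where $A$ is the matrix of a collocation method. Such matrices have been computed since 1991, but it has not been known whether they exist for all nodes. We prove that they do not: for every sufficiently large number $s$ of stages there is an open set of nodes for which no positive, and no increasing, $D$ works. For every $s$ we also find open sets of nodes with exactly one, and with exactly $2^{\lfloor s/2\rfloor}$, positive solutions. Thus all three cases in a question of \v{C}aklovi\'c, Lunet, G\"otschel and Ruprecht occur. Existence for the Gauss and Radau nodes remains open.
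\end{abstract}
\maketitle

\section{Introduction and Main Results}
Let $0<c_1<\cdots<c_s$ be nodes with Lagrange polynomials $\ell_1,\ldots,\ell_s$, and let $A=(\int_0^{c_i}\ell_j(t)\,dt)_{i,j=1}^s$ be their \emph{collocation matrix}. The following problem goes back to van der Houwen and Sommeijer \cite{HS}.

\begin{problem}\label{prob}
Find the invertible diagonal matrices $D=\diag(d_1,\ldots,d_s)$ for which $I-D^{-1}A$ is nilpotent.
\end{problem}

If the collocation equations are solved by an iteration preconditioned with a diagonal matrix $D$, then the $s$ stages can be computed in parallel. For $u'=\mu u$ and step size $h$, the error is multiplied in each sweep by $z(I-zD)^{-1}(A-D)$, where $z=h\mu$. In the stiff limit $z\to\infty$ this matrix tends to $I-D^{-1}A$. One wants $d_i>0$, since otherwise it has a pole on the negative axis.

Solutions for small $s$ were computed in \cite{HS} and by Lioen \cite{Lioen}, who conjectured that there are $s!$ of them for the Radau IIA nodes. The problem reappeared in Speck's parallel version \cite{Speck} of spectral deferred corrections. \v{C}aklovi\'c, Lunet, G\"otschel and Ruprecht \cite{CLGR} defined their preconditioner MIN-SR-S, for an arbitrary set of nodes, by searching for a solution with increasing entries. They point out \cite[\S 2.2.3]{CLGR} that there is no theory showing whether the equations have one, several or no solution. The coefficients are still obtained numerically, see e.g.\ \cite{BW}.

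Three general facts are known. If all principal minors of $A$ are nonzero, then there are complex solutions, by a theorem of Friedland \cite{F75,F77}. If $D$ may be lower triangular, then a solution comes from the LU factorization of $A$, which was justified for a large class of methods by Hoffmann and de Swart \cite{HdS}. Finally, if the nodes are proportional to the zeros of a Laguerre polynomial, then $D$ may be taken to be a scalar \cite{Burrage}.

Call a real invertible diagonal matrix \emph{admissible} if its diagonal entries are all positive, or if they satisfy $d_1\leq\cdots\leq d_s$. We write $\rho$ for the spectral radius. Our main result says that admissible solutions need not exist.

\begin{theorem}\label{Main}
There is an integer $s_0$ with the following property. For every $s\geq s_0$ there is a nonempty open set of nodes $0<c_1<\cdots<c_s$ for which
$$
\inf\{\rho(I-D^{-1}A): D \mbox{ admissible}\}>0.
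$$
For these nodes Problem \ref{prob} has neither a positive nor an increasing solution.
\end{theorem}

The problem is invariant under scaling, so we may take $c_s=1$. In our examples all but $O(\log s)$ of the nodes form a scaled copy of an arbitrary generic configuration, or of the Gauss or Radau nodes. The value of $s_0$ given by the proof is very large, and we have not tried to reduce it.

The other two cases occur for every number of stages.

\begin{theorem}\label{Main2}
Let $s\geq 2$.
\begin{enumerate}
\item There is a nonempty open set of nodes for which Problem \ref{prob} has exactly one positive solution. Its entries are strictly increasing;
\item There is a nonempty open set of nodes for which Problem \ref{prob} has exactly $s!$ distinct complex solutions. Exactly $2^{\lfloor s/2\rfloor}$ of them are real, and these are positive and strictly increasing.
\end{enumerate}
\end{theorem}

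\begin{example}
Let $s=2$, $r=c_1/c_2$ and $x_i=d_i/c_i$. Computing the determinant and trace of $DA^{-1}$ gives
$$
x_1x_2=\frac12,\qquad x_2=\frac{1-r\pm\sqrt{r/2}}{2-r}.
$$
Hence there are two positive solutions if $r<1/2$, and one if $r\geq 1/2$.
\end{example}

The obstruction behind Theorem \ref{Main} is a sign. A solution for an odd number $n$ of nodes can be continued to a distant additional node only if a certain sum of minors is nonnegative (Proposition \ref{obstruction}). For a suitable tight cluster of $n$ nodes there is only one admissible solution (Proposition \ref{cluster}). If the cluster is preceded by many very small nodes, then the sum of minors is governed by the Taylor coefficients of $e^{-\eta}\log(\sinh(\eta/2)/(\eta/2))$, and these oscillate (Lemma \ref{sign}).

We do not decide whether positive solutions exist for all $s$ at the Gauss or Radau nodes themselves. In Section \ref{classical} we observe that Lioen's count is correct for these nodes if multiplicities are included.

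\section{Properties of Differentiation Matrices}
Operations on vectors are entrywise, $\one=(1,\ldots,1)$, and $W=\diag(w)$. We write $(\alpha)_n=\alpha(\alpha+1)\cdots(\alpha+n-1)$, and $[x^n]f$ for a Taylor coefficient. All residues are taken at $0$. For distinct real numbers $c=(c_1,\ldots,c_n)$ define $Z_c$ by
$$
(Z_c)_{ij}=\frac1{c_i-c_j}\quad (i\neq j),\qquad (Z_c)_{ii}=\sum_{j\neq i}\frac1{c_i-c_j}.
$$
If $q(t)=\prod_j(t-c_j)$, then $\ell_j'(c_i)=q'(c_i)(Z_c)_{ij}/q'(c_j)$. Hence $Z_c$ is diagonally similar to the matrix of $d/dt$ on the polynomials of degree less than $n$, see also \cite{Calogero}. In particular $Z_c$ is nilpotent. Put
$$
F_c(m)=\det(Z_c+\diag(m)),\qquad \partial_j=\partial/\partial m_j .
$$
Then $F_c$ is unchanged when $c$ is translated, and $F_{\epsilon c}(m/\epsilon)=\epsilon^{-n}F_c(m)$. The operator $t\,d/dt+\alpha$ has eigenvalues $\alpha,\ldots,\alpha+n-1$, so if no $c_j$ vanishes, then
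\begin{equation}\label{kappa}
F_c(\alpha/c)=\frac{(\alpha)_n}{c_1\cdots c_n}.
\end{equation}

For $\alpha>0$ and $0<c_1<\cdots<c_n$ let $B_\alpha(c)=Z_c+\diag(\alpha/c)$. We denote by $P_\alpha(c)$ the following equation for $w\in\CC^n$:
\begin{equation}\label{Pa}
\det(B_\alpha(c)-\lambda W)=\det B_\alpha(c)\,(1-\lambda)^n\quad\mbox{for all }\lambda .
\end{equation}
It consists of $n$ polynomial equations, one for each of the coefficients of $\lambda,\ldots,\lambda^n$. A solution is \emph{simple} if the Jacobian of this system is nonsingular there. Every solution satisfies $w_1\cdots w_n=\det B_\alpha(c)>0$. We call $w$ admissible if $W^{-1}$ is.

The matrix $A$ maps $(u'(c_i))_i$ to $(u(c_i))_i$ whenever $u=tp$ and $\deg p<s$. Since $u'=t(p'+p/t)$, the matrix $A^{-1}$ is diagonally similar to $B_1(c)$. Hence
\begin{equation}\label{reduction}
\det(B_1(c)-\lambda W)=\det B_1(c)\,\det(I-\lambda WA),
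\end{equation}
and $D$ solves Problem \ref{prob} if and only if $w=(1/d_1,\ldots,1/d_s)$ solves $P_1(c)$.

The next lemma is essentially due to Friedland \cite{F75,F77}. We recall the proof.

\begin{lemma}\label{fried}
Let $B$ be an $n\times n$ matrix whose principal minors are all nonzero.
\begin{enumerate}
\item If $B_\nu\to B$ and the polynomials $\det(B_\nu-\lambda W_\nu)$ have bounded coefficients, then the diagonal matrices $W_\nu$ are bounded;
\item The equation $\det(B-\lambda W)=\det B\,(1-\lambda)^n$ has exactly $n!$ solutions $w\in\CC^n$, counted with multiplicity.
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficient of $(-\lambda)^k$ in $\det(B-\lambda W)$ is $\sum_{|S|=k}M_S\prod_{i\in S}w_i$, where $M_S$ is the principal minor complementary to $S$. It is homogeneous of degree $k$ in $w$, and it is nonzero if $w$ has exactly $k$ nonzero entries. Thus these $n$ forms have no common zero $w\neq0$. Now (2) follows from B\'ezout's theorem. If (1) failed, then a limit point of $W_\nu/\|W_\nu\|$ would be such a zero.
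\end{proof}

Say that $c$ is \emph{$\alpha$-regular} if all principal minors of $B_\alpha(c)$ are nonzero. Each of these minors is a nonzero rational function of $c$. Indeed, the principal submatrix indexed by $S$ tends to $B_\alpha((c_i)_{i\in S})$ when the other nodes tend to infinity, and \eqref{kappa} applies. Thus a generic $c$ is $\alpha$-regular.

The parameter $\alpha$ records the effect of very small nodes.

\begin{lemma}\label{separate}
Let $b=(b_1,\ldots,b_k)$ be $\alpha$-regular and let $c$ be $(\alpha+k)$-regular. Then $(\epsilon b,c)$ is $\alpha$-regular for all small $\epsilon>0$. Suppose that $(w'/\epsilon,w'')$ is an admissible solution of $P_\alpha(\epsilon b,c)$ for each $\epsilon$ in a sequence tending to $0$. Then along a subsequence $w'$ and $w''$ converge to admissible solutions of $P_\alpha(b)$ and $P_{\alpha+k}(c)$, respectively.
\end{lemma}
\begin{proof}
As $\epsilon\to0$,
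$$
\begin{pmatrix}\epsilon I&0\\0&I\end{pmatrix}B_\alpha(\epsilon b,c)\longrightarrow
\begin{pmatrix}B_\alpha(b)&0\\ *&B_{\alpha+k}(c)\end{pmatrix},
$$
and the limit has nonzero principal minors. By Lemma \ref{fried} we may assume that $w'$ and $w''$ converge. In the limit, the product of $\det(B_\alpha(b)-\lambda W')$ and $\det(B_{\alpha+k}(c)-\lambda W'')$ is a nonzero multiple of a power of $1-\lambda$ of full degree. Hence the same holds for each factor. In particular the limits have no zero entries, so they are admissible.
\end{proof}

\begin{lemma}\label{glue}
Let $c_1,\ldots,c_n,1$ be distinct, and put $g=1/(c-\one)$ and $a=-\sum_jg_j$. Then
$$
F_{(c,1)}(m,m_*)=(m_*+a)F_c(m+g)+\sum_{j=1}^ng_j^2\,\partial_jF_c(m+g).
$$
\end{lemma}
\begin{proof}
Let $\Delta$ be the Vandermonde determinant. Applying $d/dt+m_i$ to the monomials shows that $\Delta(c)F_c(m)=\prod_i(\partial/\partial c_i+m_i)\Delta(c)$. We have $\Delta(c,T)=\Delta(c)\prod_j(T-c_j)$. Applying the first $n$ operators to this gives $\Delta(c,T)F_c(m+1/(c-T\one))$. Now apply $\partial/\partial T+m_*$ and put $T=1$.
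\end{proof}

By Lemma \ref{glue} and scaling, $(w/\epsilon,w_*)$ solves $P_\alpha(\epsilon c,1)$ if and only if
\begin{equation}\label{star}
(\alpha+a-\lambda w_*)P(\lambda)+\epsilon Q(\lambda)=K(1-\lambda)^{n+1}.
\end{equation}
Here $K=(\alpha)_{n+1}/(c_1\cdots c_n)$, $g=1/(\epsilon c-\one)$, $a=-\sum_jg_j$, and
$$
P(\lambda)=F_c(\alpha/c+\epsilon g-\lambda w),\qquad
Q(\lambda)=\sum_jg_j^2\,\partial_jF_c(\alpha/c+\epsilon g-\lambda w).
$$
At $\epsilon=0$ we have $a=n$, and $Q(1)$ is equal to
$$
\Gamma(c,w):=\sum_{j=1}^n\partial_jF_c(\alpha/c-w).
$$

\begin{proposition}\label{obstruction}
Let $n$ be odd and let $c=(c_1,\ldots,c_n)$ be $\alpha$-regular. Suppose that $\Gamma(c,w)<0$ for every admissible solution $w$ of $P_\alpha(c)$. Then, for all small $\epsilon>0$, the nodes $(\epsilon c,1)$ are $\alpha$-regular and $P_\alpha(\epsilon c,1)$ has no admissible solution.
\end{proposition}
\begin{proof}
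Regularity follows from Lemma \ref{separate}. Suppose that there are admissible solutions $(w/\epsilon,w_*)$ along a sequence $\epsilon\to0$. By the same lemma we may assume that $w$ tends to an admissible solution $\hat w$ of $P_\alpha(c)$, and that $w_*\to\alpha+n$. Evaluate \eqref{star} at the real number $\lambda_0=(\alpha+a)/w_*$, which tends to $1$. Since $n+1$ is even,
$$
\epsilon Q(\lambda_0)=K(1-\lambda_0)^{n+1}\geq0 .
$$
Hence $\Gamma(c,\hat w)\geq0$, contrary to the hypothesis.
\end{proof}

The last two lemmas of this section will be used for nodes that are close together.

\begin{lemma}\label{jac}
Let $\xi\in\mathbb{R}^n$ have distinct entries. At $w=\one$, the differentials of the coefficients of $\lambda,\ldots,\lambda^n$ in $\det(Z_\xi-\lambda W)$ are linearly independent. The common kernel of the first $n-1$ of them is spanned by $\one$.
\end{lemma}
\begin{proof}
Since $Z_\xi$ is nilpotent, the derivative in the direction $V=\diag(v)$ is
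$$
(-\lambda)^n\sum_{j=0}^{n-1}\lambda^{-j}\tr(VZ_\xi^j).
$$
If $v=\xi^i$ with $i\leq j$, then $\tr(VZ_\xi^j)$ is the trace of $t^i(d/dt)^j$ on the polynomials of degree less than $n$. This is zero for $i<j$ and positive for $i=j$. Both claims follow.
\end{proof}

\begin{lemma}\label{confluent}
Let $m(t)$ be analytic near $t_0$ and depend analytically on some parameters. Then $F_c(m(c_1),\ldots,m(c_n))$ extends to an analytic function of $c$ and the parameters near $c=t_0\one$. Its value at $c=t_0\one$ is
$$
(-1)^nn!\,[t^n]\exp\Big(-\int_0^tm(t_0+u)\,du\Big).
$$
\end{lemma}
\begin{proof}
Assume that $t_0=0$. The function is the determinant of the values at the nodes of $(d/dt+m)t^j$, $0\leq j<n$, divided by $\Delta(c)$. Passing to divided differences removes the denominator and gives the extension. At $c=0$ we obtain the determinant of the map $p\mapsto p'+mp \bmod t^n$ on the polynomials of degree less than $n$.

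Let $E=\exp(\int_0^tm)$ and $e_k=[t^k]E^{-1}$, so that $p'+mp=E^{-1}(Ep)'$. Let $p_j$ be the truncation of $t^jE^{-1}$ to degree less than $n$. The change of basis from $t^j$ to $p_j$ is unitriangular, and so is multiplication by $E^{-1}$ modulo $t^n$. Moreover
$$
(Ep_j)'\equiv jt^{j-1}-ne_{n-j}t^{n-1}\pmod{t^n}.
$$
Hence the determinant is $(-1)^nn!\,e_n$.
\end{proof}

\section{Clustered Nodes}
To control all positive solutions for a cluster, we have to choose its shape.

\begin{definition}
Nodes $\xi_1<\cdots<\xi_n$ are \emph{rigid} if every $w\in[0,\infty)^n$ satisfying
\begin{equation}\label{hom}
\det(Z_\xi-\lambda W)=(-\lambda)^nw_1\cdots w_n\quad\mbox{for all }\lambda
\end{equation}
is a multiple of $\one$.
\end{definition}

Multiples of $\one$ always satisfy \eqref{hom}. Rigid nodes will be built one at a time, using the following lemma on power series.

\begin{lemma}\label{series}
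Let $k\geq1$ and $l>0$. For $y=l_1t+\cdots+l_kt^k$ with $l_1=l$, put
$$
r_j=[t^k]\,\frac{y^j(ty'-1)}{1-t},\qquad 0\leq j\leq k .
$$
The system $r_1=\cdots=r_{k-1}=0$ has a unique solution $(l_2,\ldots,l_k)$, and its Jacobian there is nonsingular. Let $h(l)$ be the value of $r_0$ at this solution. Then $h(1)=0$, $h(l)\neq0$ for $0<l<1$, and
$$
h(l)\geq(l/k)^{k-1}(l-1)\quad\mbox{for } l>1.
$$
\end{lemma}
\begin{proof}
For $1\leq j<k$, the coefficient $r_j$ is $-jl^{j-1}l_{k-j+1}$ plus a polynomial in $l_1,\ldots,l_{k-j}$. This proves the first claim. For $l=1$ the solution is $y=t$, so $h(1)=0$.

Let $\omega=(ty'-1)t^{-k-1}(1-t)^{-1}dt$. Then $r_j=\Res y^j\omega$ and $r_k=-l^k$. Since $y$ is a local coordinate at $0$,
\begin{equation}\label{form}
\omega+l^k\frac{dy}{y^{k+1}}-h(l)\frac{dy}{y}\quad\mbox{is holomorphic at }0.
\end{equation}

Let $l>1$. Write $(lt/y)^k=1-q(t)$, where $q=\sum_{m\geq1}q_mt^m$, and let $S_m=\sum_{j\leq m}jl_j-1$. Then $S_1=l-1$ and $S_k=h(l)$. Multiplying \eqref{form} by $t^{k+1}$ gives
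$$
\frac{1-ty'}{1-t}\equiv1-q+\frac{tq'}k\pmod{t^k},
$$
that is, $(1-m/k)q_m=S_m$ for $1\leq m<k$. Suppose that $m<k$ and that $S_1,\ldots,S_m$ are positive. Then $q_1,\ldots,q_m$ are positive. Since $y=lt(1-q)^{-1/k}$, we get $l_{m+1}\geq lq_m/k\geq lS_m/k$, and hence $S_{m+1}\geq lS_m/k$. The lower bound follows by induction.

Let $0<l<1$, and suppose that $h(l)=0$. We now expand in powers of $y$. Write $(y/(lt))^k=1-p(y)$, where $p=\sum_{m\geq1}p_my^m$. Multiplying \eqref{form} by $1-t$ shows that
$$
t^{-k}dy+\frac1k\,d(t^{-k})+l^k(1-t)y^{-k-1}dy
$$
is holomorphic. Substituting $t=(y/l)(1-p)^{-1/k}$ we obtain
$$
p-\frac yk\frac{dp}{dy}\equiv y\Big(\frac{(1-p)^{-1/k}}{l}-1+p\Big)\pmod{y^{k+1}}.
$$
The coefficient of $y$ on the right is $1/l-1>0$. By induction, $p_m>0$ for $m<k$, and the coefficient of $y^k$ on the right is positive. On the left it is zero, which is a contradiction.
\end{proof}

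\begin{proposition}\label{rigid}
For every $n$ the rigid nodes form a nonempty open set.
\end{proposition}
\begin{proof}
If nodes converge to rigid nodes, then their nonnegative solutions of \eqref{hom} with largest entry $1$ converge to $\one$. By Lemma \ref{jac} and the implicit function theorem, they are eventually multiples of $\one$. This proves openness.

A single node is rigid. Let $\xi$ be $k$ rigid nodes, translated so that $\xi_1=0$. We claim that $(\delta\xi,1)$ is rigid for small $\delta>0$. Suppose that, along a sequence $\delta\to0$, these nodes have nonnegative solutions $(w,w_*)$ of \eqref{hom} that are not multiples of $\one$. Put $g=1/(\delta\xi-\one)$, $a=-\sum_jg_j$, and
$$
P(\Lambda)=F_\xi(\delta g-\Lambda w),\qquad Q(\Lambda)=\sum_jg_j^2\,\partial_jF_\xi(\delta g-\Lambda w).
$$
By Lemma \ref{glue} with $\Lambda=\delta\lambda$, equation \eqref{hom} becomes
\begin{equation}\label{hom2}
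(\delta a-\Lambda w_*)P(\Lambda)+\delta^2Q(\Lambda)=(-\Lambda)^{k+1}w_*w_1\cdots w_k .
\end{equation}
By \eqref{kappa} and translation invariance,
\begin{equation}\label{P0}
P(0)=\delta^kk!\,g_1\cdots g_k\neq0.
\end{equation}
If $w=0$, then the coefficient of $\Lambda$ in \eqref{hom2} gives $w_*=0$. Hence we may normalize so that $\max_jw_j=1$.

We first show that $w\to\one$ and $\delta/w_*\to0$ along a subsequence. Divide \eqref{hom2} by $\delta a+w_*$, and note that $a\to k$. Pass to a subsequence along which $w\to\hat w$ and $w_*/(\delta a+w_*)\to\beta$. Then
$$
(1-\beta-\beta\Lambda)\det(Z_\xi-\Lambda\hat W)=\beta(-\Lambda)^{k+1}\hat w_1\cdots\hat w_k .
$$
If the determinant vanished identically, then $\hat w$ would be a nonzero solution of \eqref{hom} with a zero entry, contrary to rigidity. So both sides are nonzero, which forces $\beta=1$. Then $\hat w$ solves \eqref{hom}, and $\hat w=\one$.

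Renormalize so that $w_1=1$, and put $\tau=\delta/w_*$. By \eqref{hom2}, the coefficients of $\Lambda,\ldots,\Lambda^k$ vanish in
$$
H(\Lambda)=(\tau a-\Lambda)P(\Lambda)+\tau\delta\,Q(\Lambda).
$$
Regard $H$ as an analytic function of independent variables $(w,\tau,\delta)$ near $(\one,0,0)$. For $\tau=\delta=0$ it equals $-\Lambda\det(Z_\xi-\Lambda W)$. By Lemma \ref{jac}, the vanishing of the coefficients of $\Lambda^2,\ldots,\Lambda^k$ determines an analytic function $w=w(\tau,\delta)$ near $\one$ with $w_1=1$. Let $R(\tau,\delta)$ be the coefficient of $\Lambda$ in $H$ after this substitution. Our solutions satisfy $R(\tau,\delta)=0$.

Next we find the lowest order terms of $R$. Fix $l>0$ and let $\tau=l\delta$. By Lemma \ref{glue},
$$
H(\tau\lambda)=\tau\delta^k\det\big(Z_{(\delta\xi,1)}-\lambda\diag(lw,1)\big).
$$
Take $lw_j=y'(\delta\xi_j)$, where $y=lt+l_2t^2+\cdots+l_kt^k$. By Lemmas \ref{glue} and \ref{confluent}, this determinant is analytic in $\delta,l_2,\ldots,l_k$ at $\delta=0$. Its value there is
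$$
(-1)^kk!\,[t^k]\,e^{\lambda y}\Big(\frac{k-\lambda}{1-t}-\frac t{(1-t)^2}\Big)
=(-1)^kk!\sum_{j=0}^kr_j\frac{\lambda^{j+1}}{j!},
$$
with $r_j$ as in Lemma \ref{series}. The equality follows from
$$
-\Res e^{\lambda y}f'\,dt=\lambda\Res e^{\lambda y}y'f\,dt,\qquad f=t^{-k}(1-t)^{-1}.
$$
By Lemma \ref{series} we may choose $l_2,\ldots,l_k$, analytically in $\delta$, so that the coefficients of $\lambda^2,\ldots,\lambda^k$ vanish. The corresponding $w$ tends to $\one$, so it is $w(l\delta,\delta)$. Therefore
$$
R(l\delta,\delta)=\delta^k\big((-1)^kk!\,h(l)+O(\delta)\big)\quad\mbox{for every }l>0.
$$
It follows that the Taylor series of $R$ begins with a form $R_k$ of degree $k$, and that $R_k(l,1)=(-1)^kk!\,h(l)$. The lower bound in Lemma \ref{series} shows that $R_k(1,0)\neq0$ and that $l=1$ is a simple zero of $h$. Since $R(0,\delta)=-P(0)$, \eqref{P0} gives $R_k(0,1)\neq0$. Thus the zeros of $R_k$ in the closed positive quadrant are the points with $\tau=\delta$.

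Consequently our solutions have $l=\tau/\delta\to1$. The analytic function $\delta^{-k}R(l\delta,\delta)$ has exactly one zero $l$ near $1$ for each small $\delta$. The constant solution of \eqref{hom} shows that this zero is $l=1$, and that $w(\delta,\delta)=\one$. Hence $(w,w_*)=\one$ for small $\delta$, a contradiction.
\end{proof}

Let $n\geq2$ and $\alpha>0$. The limit of $P_\alpha(c)$ for a cluster at $1$ will be the following equation for $y=l_1x+\cdots+l_nx^n$:
\begin{equation}\label{limit}
n!\,[x^n](1-x)^{-\alpha}e^{-\lambda y}=(\alpha)_n(1-\lambda)^n .
\end{equation}
Equivalently, $[x^n](1-x)^{-\alpha}y^j=(\alpha)_n/(n-j)!$ for $0\leq j\leq n$. The case $j=0$ is an identity, and the case $j=n$ reads $l_1^n=(\alpha)_n$. For $1\leq j<n$ the left side is $jl_1^{j-1}l_{n-j+1}$ plus a polynomial in $l_1,\ldots,l_{n-j}$. Hence there is a unique solution with $l_1>0$, and its Jacobian is nonsingular. The case $j=n-1$ gives
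\begin{equation}\label{l2}
l_2=\frac{l_1(l_1-\alpha)}{n-1}>0 .
\end{equation}
In terms of residues, \eqref{limit} says that
\begin{equation}\label{ode}
\frac{dx}{(1-x)^\alpha x^{n+1}}-(\alpha)_n\frac{e^y\,dy}{y^{n+1}}\quad\mbox{is holomorphic at }0.
\end{equation}
Let $x(y)$ be the inverse series of the solution with $l_1>0$, and define
$$
\gamma(n,\alpha)=[y^n]\,x(y).
$$

\begin{proposition}\label{cluster}
Let $n\geq2$ and $\alpha>0$. There are nodes $\xi$ such that, for all small $\delta>0$, the nodes $c=\one+\delta\xi$ are $\alpha$-regular and have the following properties.
\begin{enumerate}
\item $P_\alpha(c)$ has exactly one positive solution $w(\delta)$. It is simple, and its entries are strictly decreasing;
\item If $n$ is odd, then $w(\delta)$ is the only admissible solution;
\item $\Gamma(c,w(\delta))\to n!\,(\alpha)_n\gamma(n,\alpha)$ as $\delta\to0$.
\end{enumerate}
\end{proposition}
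\begin{proof}
By Proposition \ref{rigid} we may choose rigid nodes $\xi$ such that no principal minor of $B_\alpha(\one+\delta\xi)$ vanishes identically in $\delta$. Then $c$ is $\alpha$-regular for small $\delta>0$.

We look for a solution of the form $w_j=y'(1-c_j)$, where $y=l_1x+\cdots+l_nx^n$. By Lemma \ref{confluent} with $x=1-t$, the equation $P_\alpha(c)$ is analytic in $\delta$ and reduces to \eqref{limit} at $\delta=0$. The implicit function theorem gives a solution $w(\delta)$ for which $y$ tends to the solution of \eqref{limit} with $l_1=(\alpha)_n^{1/n}$. Thus $w(\delta)\to l_1\one$, and its entries are strictly decreasing by \eqref{l2}.

The number $\Gamma(c,w)$ is the derivative of $F_c(\alpha/c-w+u\one)$ at $u=0$. By Lemma \ref{confluent} and \eqref{ode} it tends to
$$
n!\,[x^{n-1}](1-x)^{-\alpha}e^{-y}=n!\,(\alpha)_n\Res\frac{x\,dy}{y^{n+1}},
$$
which proves (3).

To prove uniqueness, let $\kappa=\det B_\alpha(c)$, which tends to $(\alpha)_n$. Write $P_\alpha(c)$ as
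\begin{equation}\label{scaled}
F_\xi(\delta\alpha/c-\Lambda w)=\kappa(\delta-\Lambda)^n .
\end{equation}
Take positive solutions $w$ along a sequence $\delta\to0$, and put $N=\max_jw_j$. Then $N\geq\kappa^{1/n}$. Replacing $\Lambda$ by $\Lambda/N$ in \eqref{scaled}, we see that every limit point of $w/N$ solves \eqref{hom}. By rigidity $w/N\to\one$. Since $w_1\cdots w_n=\kappa$, we get $w\to l_1\one$. By Lemma \ref{jac} and homogeneity, the system \eqref{scaled} has a nonsingular Jacobian at $\delta=0$, $w=l_1\one$. Hence for small $\delta$ it has just one solution near $l_1\one$, and this solution is simple. This proves (1).

Finally let $w$ be a real solution for which $d=1/w$ is nondecreasing. Taking the trace of $W^{-1}B_\alpha(c)$ gives
$$
\sum_{i<j}\frac{d_j-d_i}{c_j-c_i}+\alpha\sum_i\frac{d_i}{c_i}=n .
$$
The number $M=\max_i|d_i|$ is at least $\kappa^{-1/n}$, so $d_n-d_1=O(\delta M)$. For small $\delta$ all $d_i$ therefore have the same sign. Their product is positive, so they are positive if $n$ is odd. This proves (2).
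\end{proof}

It remains to find parameters for which $\gamma(n,\alpha)$ is negative.

\begin{lemma}\label{sign}
If $n\equiv3\pmod4$ is sufficiently large and $7^n\leq\alpha\leq7^{n+5}$, then $\gamma(n,\alpha)<0$.
\end{lemma}
\begin{proof}
All implied constants are absolute. Let $\epsilon=1/\alpha$ and
$$
S(\eta)=\log\frac{\sinh(\eta/2)}{\eta/2}=\sum_{k\geq1}\log\Big(1+\frac{\eta^2}{4\pi^2k^2}\Big).
$$
We solve \eqref{ode} in the form
$$
y=\alpha\eta,\qquad x=1-e^{-\sigma},\qquad \sigma=\eta+\epsilon\varphi(\eta),
$$
where $\varphi$ is a real polynomial of degree at most $n$ with $\varphi(0)=0$. Since $x=\sigma\exp(S(\sigma)-\sigma/2)$, we have
$$
\frac{dx}{(1-x)^\alpha x^{n+1}}=\exp\big(\varphi-\Phi(\varphi)\big)\frac{e^{\alpha\eta}\,d\eta}{\eta^{n+1}},
$$
where
$$
\Phi(\varphi)=-\frac{n-1}2\sigma+(n+1)S(\sigma)+(n+1)\log\Big(1+\frac{\epsilon\varphi}\eta\Big)-\log(1+\epsilon\varphi').
$$
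Let $\Pi$ be the projection that keeps the terms $\eta,\ldots,\eta^n$ of a power series. If $\varphi=\Pi\Phi(\varphi)$, then \eqref{ode} holds with some constant in place of $(\alpha)_n$. Comparing residues shows that this constant is $(\alpha)_n$.

Use the submultiplicative norm $\|\sum f_k\eta^k\|=\sum|f_k|$, and let
$$
\varphi_0=\Pi\Phi(0)=\Pi\Big(-\frac{n-1}2\eta+(n+1)S(\eta)\Big).
$$
Since $\|S\|=-\log(2\sin\frac12)<\frac1{10}$, we have $\|\varphi_0\|\leq n$. Moreover $\|\varphi/\eta\|=\|\varphi\|$ and $\|\varphi'\|\leq n\|\varphi\|$, and $S$ has radius of convergence $2\pi$. Hence $\Pi\Phi$ has Lipschitz constant $O(n\epsilon)$ on the ball $\|\varphi\|\leq2n$. For large $n$ it is a contraction of this ball, and its fixed point satisfies $\|\varphi-\varphi_0\|=O(n^2\epsilon)$.

The resulting series $x(y)$ has a positive linear coefficient. By the uniqueness in \eqref{limit}, its $n$th coefficient is $\gamma(n,\alpha)$. In the above norm,
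$$
x=1-e^{-\eta}+\epsilon e^{-\eta}\varphi_0+O(n^2\epsilon^2).
$$
Since $n$ is odd and $S$ is even, it follows that
\begin{equation}\label{expansion}
\alpha^n\gamma(n,\alpha)=\frac1{n!}-\frac{\epsilon(n-1)}{2(n-1)!}
-\epsilon(n+1)[\eta^n]\big(S(\eta)\sinh\eta\big)+O(n^2\epsilon^2).
\end{equation}

Let $n=2m+1$. Substituting $\eta=2\pi iz$ gives
$$
-[\eta^n]\big(S(\eta)\sinh\eta\big)=\frac{(-1)^m}{(2\pi)^n}\,[z^n]G(z),\qquad
G(z)=-\sin(2\pi z)\log\frac{\sin\pi z}{\pi z}.
$$
There is an entire function $E$ such that $\sin(2\pi z)=-\pi z(1-z^2)+z(1-z^2)^2E(z^2)$. Hence, up to a function that is analytic for $|z|<2$,
$$
G(z)=\pi z(1-z^2)\log(1-z^2)-zE(z^2)(1-z^2)^2\log(1-z^2).
$$
The coefficient of $u^m$ in $(1-u)\log(1-u)$ is $1/(m(m-1))$. In $E(u)(1-u)^2\log(1-u)$ it is $O(m^{-3})$. Thus $[z^n]G=(4\pi+o(1))n^{-2}$. As $m$ is odd, \eqref{expansion} yields
$$
\alpha^{n+1}\gamma(n,\alpha)\leq\frac\alpha{n!}-\frac{4\pi+o(1)}{n(2\pi)^n}+O\Big(\frac{n^2}\alpha\Big).
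$$
Since $7^n\leq\alpha\leq7^{n+5}$ and $7>2\pi$, the middle term dominates for large $n$.
\end{proof}

\section{Proofs of the Main Results}
\begin{proof}[Proof of Theorem \ref{Main}]
Let $s$ be large, and let $n$ be the largest integer with $n\equiv3\pmod4$ and $7^n+n\leq s$. Then $\alpha=s-n$ satisfies $7^n\leq\alpha\leq7^{n+5}$, so $\gamma(n,\alpha)<0$ by Lemma \ref{sign}.

By Proposition \ref{cluster} there are $n$ nodes $c$ which are $\alpha$-regular, and such that $\Gamma(c,w)<0$ for the only admissible solution $w$ of $P_\alpha(c)$. By Proposition \ref{obstruction} there are $n+1$ nodes $c'$ which are $\alpha$-regular, and such that $P_\alpha(c')$ has no admissible solution. Let $b$ be any $1$-regular set of $\alpha-1$ nodes. By Lemma \ref{separate}, for small $\epsilon$ the $s$ nodes $c''=(\epsilon b,c')$ are $1$-regular and $P_1(c'')$ has no admissible solution.

Suppose that nodes $c^\nu\to c''$ have collocation matrices $A_\nu$, and that $D_\nu$ are admissible matrices with $\rho(I-D_\nu^{-1}A_\nu)\to0$. By \eqref{reduction},
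$$
\det(B_1(c^\nu)-\lambda D_\nu^{-1})\longrightarrow\det B_1(c'')\,(1-\lambda)^s .
$$
By Lemma \ref{fried}, a subsequence of $D_\nu^{-1}$ converges. The limit solves $P_1(c'')$, so it is invertible and hence admissible. This contradiction shows that $\rho(I-D^{-1}A)$ has a positive lower bound, valid for all admissible $D$ and all nodes in a neighborhood of $c''$.
\end{proof}

For the second part of Theorem \ref{Main2} we construct as many solutions as the algebraic count allows, as in Stieltjes' treatment of Heine's problem \cite[\S 6.8]{Szego}.

\begin{proof}[Proof of Theorem \ref{Main2}]
For (1), take nodes $c$ as in Proposition \ref{cluster} with $\alpha=1$ and $n=s$. The positive solution is simple and strictly monotone, so it persists for nearby nodes. By Lemma \ref{fried}, any positive solution for nearby nodes is close to it, and therefore coincides with its continuation.

For (2), let $\alpha=1$. We prove by induction on $n$ that there are $1$-regular nodes $c=(c_1,\ldots,c_n)$ with the following properties.
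\begin{itemize}
\item $P_1(c)$ has $n!$ distinct solutions, and $\Gamma\neq0$ at each of them;
\item Exactly $2^{\lfloor n/2\rfloor}$ solutions are real, and they are positive and strictly decreasing;
\item If $n$ is odd, then $\Gamma>0$ at the real solutions.
\end{itemize}
By Lemma \ref{fried} the solutions are then all those of $P_1(c)$ and they are simple. Hence the first two properties persist for nearby nodes, which gives (2). For $n=1$ we have $w=1/c_1$ and $\Gamma=1$.

Let $c$ have these properties. The nodes $(\epsilon c,1)$ are $1$-regular for small $\epsilon$, by Lemma \ref{separate}. In \eqref{star} write $w_*=(1+a)/\lambda_0$ and $\lambda_0=1-z$. Then \eqref{star} is equivalent to the two equations
\begin{align}
Kz^{n+1}&=\epsilon Q(\lambda_0),\label{rem}\\
w_*P(\lambda)&=K\sum_{j=0}^n(1-\lambda)^jz^{n-j}+\epsilon\,\frac{Q(\lambda)-Q(\lambda_0)}{\lambda-\lambda_0}.\label{quot}
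\end{align}
Since \eqref{star} holds identically at $\lambda=0$, the constant term of \eqref{quot} follows from \eqref{rem} and the other coefficients of \eqref{quot}. At $z=\epsilon=0$, equation \eqref{quot} is $P_1(c)$. Hence, near each solution $\hat w$ of $P_1(c)$, the coefficients of $\lambda,\ldots,\lambda^n$ determine $w$ as an analytic function of $(z,\epsilon)$.

Put $\theta=\epsilon^{1/(n+1)}$ and $z=\theta\zeta$. At $\theta=0$, equation \eqref{rem} becomes $K\zeta^{n+1}=\Gamma(c,\hat w)$. Its $n+1$ roots are simple and nonzero, so they persist for small $\theta>0$. This gives $(n+1)!$ distinct solutions in all. A nonreal $\hat w$ gives no real solution. A real $\hat w$ gives one if $n$ is even, and two if $n$ is odd, since then $\Gamma(c,\hat w)>0$. The real solutions $(w/\epsilon,w_*)$ are positive and strictly decreasing for small $\epsilon$.

Finally, let $\Gamma'$ be the value of $\Gamma$ at one of the new solutions. By Lemma \ref{glue} and \eqref{quot},
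$$
\epsilon^n\Gamma'=P(1)+O(\epsilon)=\frac K{w_*}z^n+O(\epsilon).
$$
As $|z|^n$ is of order $\epsilon^{n/(n+1)}$, we have $\Gamma'\neq0$ for small $\epsilon$. If $n$ is even and the solution is real, then $\Gamma'>0$. This completes the induction.
\end{proof}

\section{The Gauss and Radau Nodes}\label{classical}
The following is a short consequence of Friedland's theorem and the classical diagonal stability of these methods, cf.\ \cite[\S IV.14]{HW}. It confirms Lioen's conjecture up to multiplicities.

\begin{proposition}
For every $s$, the Gauss nodes and the Radau IIA nodes are $1$-regular. For these nodes Problem \ref{prob} has exactly $s!$ complex solutions, counted with multiplicity, and every real solution is positive.
\end{proposition}
\begin{proof}
The off-diagonal part of $B=B_1(c)$ is skew-symmetric. With $q(t)=\prod_j(t-c_j)$, the diagonal entries are $1/c_i+q''(c_i)/(2q'(c_i))$.

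For the Gauss nodes, Legendre's equation gives $t(1-t)q''=(2t-1)q'$ at the nodes, so $B_{ii}=1/(2c_i(1-c_i))$. For the Radau IIA nodes we have $q=(t-1)p$, where $p$ is a Jacobi polynomial satisfying $t(1-t)p''=(3t-1)p'$ at its zeros. Thus $B_{ii}=1/(2c_i)$ for $i<s$, and clearly $B_{ss}>0$.

In both cases $B+B^T$ is positive definite. Hence all principal minors of $B$ are positive, and Lemma \ref{fried} gives the count. If $w$ is a real solution, then all eigenvalues of $M=W^{-1}B$ equal $1$, and $WM+M^TW=B+B^T$. By Lyapunov's theorem $W$ is positive definite.
\end{proof}

\section{Open Questions and Further Directions}
The main remaining question is whether the Gauss and Radau nodes admit a positive increasing solution for every $s$. By Theorem \ref{Main}, a proof would have to use special properties of these nodes. It is also open whether their $s!$ complex solutions are always distinct.

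What is the least $s$ for which some nodes have no positive solution? Our construction gives such nodes with $s=n+\alpha$ whenever $n\geq3$ is odd, $\alpha$ is a positive integer and $\gamma(n,\alpha)<0$. The number $\gamma(n,\alpha)$ is determined by the triangular system \eqref{limit}, so a smaller example may be accessible by computation. We also do not know whether there are nodes with no real solution at all.

\begin{thebibliography}{99}

\bibitem{BW} M.~Bolten and L.~Wimmer, \emph{Spectral deferred corrections parallelized across the method for differential-algebraic equations}, arXiv:2606.25908.

\bibitem{Burrage} K.~Burrage, \emph{A special family of Runge--Kutta methods for solving stiff differential equations}, BIT \textbf{18} (1978), 22--41.

\bibitem{CLGR} G.~\v{C}aklovi\'c, T.~Lunet, S.~G\"otschel and D.~Ruprecht, \emph{Improving efficiency of parallel across the method spectral deferred corrections}, SIAM J. Sci. Comput. \textbf{47} (2025); arXiv:2403.18641.

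\bibitem{Calogero} F.~Calogero, \emph{Classical many-body problems amenable to exact treatments}, Springer, 2001.

\bibitem{F75} S.~Friedland, \emph{On inverse multiplicative eigenvalue problems for matrices}, Linear Algebra Appl. \textbf{12} (1975), 127--137.

\bibitem{F77} S.~Friedland, \emph{Inverse eigenvalue problems}, Linear Algebra Appl. \textbf{17} (1977), 15--51.

\bibitem{HW} E.~Hairer and G.~Wanner, \emph{Solving ordinary differential equations II}, 2nd ed., Springer, 1996.

\bibitem{HdS} W.~Hoffmann and J.~J.~B. de~Swart, \emph{Approximating Runge--Kutta matrices by triangular matrices}, BIT \textbf{37} (1997), 346--354.

\bibitem{HS} P.~J. van~der Houwen and B.~P. Sommeijer, \emph{Iterated Runge--Kutta methods on parallel computers}, SIAM J. Sci. Statist. Comput. \textbf{12} (1991), 1000--1028.

\bibitem{Lioen} W.~M. Lioen, \emph{On the diagonal approximation of full matrices}, J. Comput. Appl. Math. \textbf{75} (1996), 35--42.

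\bibitem{Speck} R.~Speck, \emph{Parallelizing spectral deferred corrections across the method}, Comput. Vis. Sci. \textbf{19} (2018), 75--83.

\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}
\end{document}
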